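\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[2]{\|#1\|_{#2}}

\title{Polynomial approximation with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be any positive measure on $\R$ with infinite support and finite moments, let $1<p<\infty$, and let $T$ be the monic polynomial of degree $n$ with the least $L_p(\mu)$ norm (the orthogonal polynomial if $p=2$). For $r\le n$, we cover $\R$ by overlapping intervals $I_k$, each containing at most $64r$ zeros of $T$, and prove that
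\[ \tag{$\ast$}
E_n(f)_p\le 12\Big(\sum_k E_r(f,I_k)_p^p\Big)^{1/p}.
\]
Here $E_n(f)_p$ is the error of best $L_p(\mu)$ approximation by polynomials of degree $<n$, and $E_r(f,I)_p$ is the error on $I$ for degree $<r$. No doubling, convexity or other regularity of $\mu$ is assumed. Analogs of ($\ast$) hold in the weighted uniform norm and for $0<p\le1$.

Conversely, for every weight, the degree $n$ is not sufficient to resolve an interval that is free of zeros of $T$. Together, these results give the exact order of the constant in the Jackson--Favard inequality for every unimodal weight. We also obtain Jackson type estimates for Lagrange interpolation and Gauss quadrature for an arbitrary measure.
\end{abstract}

\section{Introduction and main results}

Let $\mu$ be a positive Borel measure on $\R$ with infinite support and finite moments of all orders. For a Borel function $f:\R\to\R$, a Borel set $I\subset\R$ and $0<p<\infty$, put
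\[
\norm{f}{p,I}:=\Big(\int_I|f|^p\,d\mu\Big)^{1/p}.
\]
If $p=\infty$, the measure is replaced by an upper semicontinuous function $W\ge0$ that is positive at infinitely many points and satisfies $x^jW(x)\to0$ as $|x|\to\infty$, for all $j$. In this case $\norm{f}{\infty,I}:=\sup_I|f|W$. We refer to $\mu$, or to $W$, as the weight. The weight may vanish outside a given closed set, so approximation on $[-1,1]$ is included. Let $\Pi_n$ be the space of real polynomials of degree $\le n-1$, and
\[
E_n(f,I)_p:=\inf_{P\in\Pi_n}\norm{f-P}{p,I}.
\]
The set $I$ is omitted from the notation if $I=\R$.

A Jackson type theorem estimates $E_n(f)_p$ by the local smoothness of $f$, measured with a step that depends on $n$, on the point and on the weight. Such theorems have been proved for one class of weights at a time. For a doubling weight $w$ on $[-1,1]$, the step is $\rho_n(x):=n^{-1}\sqrt{1-x^2}+n^{-2}$. Denote $w_n(x):=\rho_n(x)^{-1}\int_{x-\rho_n(x)}^{x+\rho_n(x)}w$, and let $\omega^r_\varphi$ be the Ditzian--Totik modulus \cite{dt}. The starting point of this paper is the following result of Kopotun \cite{k1}, which is due to Mastroianni and Totik \cite{mt1} if $p=\infty$. The extra subscript indicates the weight.

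\begin{theorema}
If $w$ is a doubling weight, $0<p\le\infty$, $f\in L_p[-1,1]$ and $n\ge r\ge1$, then
\[
E_n(f)_{p,w_n}\le c\,\omega_\varphi^r(f,1/n)_{p,w_n},
\]
where $c$ depends only on $r$, $p$ and the doubling constant of $w$.
\end{theorema}

The average $w_n$ was replaced by $w$ itself in \cite{k2} for doubling weights that have finitely many zeros and singularities and vary slowly elsewhere. The case of a general doubling weight is described there as very hard. A separate theory, with different steps and with tail terms in the moduli, exists for Freud and Erd\H{o}s weights (see \cite{dil,dal} and the survey \cite{l2}). The closest earlier estimate that requires no regularity goes back to Freud (see \cite{f,n}). It follows from the Chebyshev--Markov--Stieltjes inequalities and states that
\[
E_{2n}(f)_1\le\int_\R\lambda_n(x)\,|df(x)|
\]
for $f$ of bounded variation, where $\lambda_n$ is the Christoffel function of $\mu$. That argument adds up the errors produced by the individual jumps of $f$, which ties it to $p=1$.

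We prove a Jackson type theorem for all weights, all $0<p\le\infty$ and all orders $r$. The step turns out to be the spacing of the zeros of the extremal polynomial of the weight.

\begin{definition}\label{def}
For $p<\infty$, a number $\kappa\in\N$ is called admissible if $\kappa p>1$, or if $\kappa p=1$ and $\mu$ has no atoms. For $p=\infty$, only $\kappa=1$ is admissible. Put $s:=\kappa p$, and let $T$ be a monic polynomial of degree $n$ with the least norm $\norm{T}{s}$. Its zeros $x_1<\dots<x_n$ are real and simple (Lemma~\ref{ext}). Set $x_j:=-\infty$ for $j<1$ and $x_j:=\infty$ for $j>n$. For $r\in\N$, let $m:=\lfloor n/(32r)\rfloor$,
\[
I_k:=\big[x_{32r(k-1)+1},\,x_{32r(k+1)}\big]\cap\R,\qquad 0\le k\le m,
\]
and
\[
\Omega_{r,n}(f)_p:=\Big(\sum_{k=0}^mE_r(f,I_k)_p^p\Big)^{1/p},
\]
with the maximum over $k$ if $p=\infty$.
\end{definition}

The intervals $I_k$ cover $\R$, no point belongs to more than two of them, and each contains at most $64r$ zeros of $T$. The unbounded intervals $I_0$ and $I_m$ supply the tail terms.

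\begin{theorem}\label{main}
For every weight, $0<p\le\infty$, admissible $\kappa$, $1\le r\le n$, and every $f$,
\begin{equation}\label{jack}
E_{\kappa n}(f)_p\le C\,\Omega_{r,n}(f)_p
\end{equation}
with $C=17^\kappa$. If $1\le p<\infty$, one can take $C=1+2(2e)^\kappa$, which is less than $12$ for $\kappa=1$. If $p=\infty$, one can take $C=3$.
\end{theorem}

Thus, for $p>1$, the constant is independent of the weight, of $p$ and of $r$. If $\kappa p=2$, then $T$ is the orthogonal polynomial of $\mu$, and any known bound on the spacing of its zeros becomes a Jackson theorem. For example, for a doubling measure on $[-1,1]$ this spacing is of order $\rho_n$ by \cite{mt2}, and \eqref{jack} is an estimate with the step of Theorem A in which the weight is not averaged.

The next theorem shows that the step cannot be improved. The middle half of an interval is the concentric interval of half its length.

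\begin{theorem}\label{conv}
Let $1\le p\le\infty$, suppose that $\kappa=1$ is admissible, and let $G$ be a bounded open interval containing no zeros of $T$. Let $X$ be an $11$-dimensional space of functions vanishing outside the middle half of $G$, on which $\norm{\cdot}{p}$ is a norm. Then there is $f\in X$, $f\ne0$, such that
\[
E_n(f)_p\ge\tfrac1{33}\norm{f}{p}.
\]
\end{theorem}

As an application, consider the best constant $\eta_{n,r}\in[0,\infty]$ in the Jackson--Favard inequality
\begin{equation}\label{jf}
\inf_{P\in\Pi_n}\norm{(f-P)W}{L_p(\R)}\le\eta_{n,r}\norm{f^{(r)}W}{L_p(\R)},
\end{equation}
where $f^{(r-1)}$ is locally absolutely continuous. Lubinsky \cite{l1} (see also \cite{l2}) characterized the positive continuous weights for which $\eta_{n,1}\to0$ for all $1\le p\le\infty$. His result does not give the rate. We find the rate for every unimodal weight, that is, for every $W$ as above that is positive on some interval, nondecreasing on $(-\infty,x_*]$ and nonincreasing on $[x_*,\infty)$ for some $x_*$.

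\begin{theorem}\label{uni}
Let $W$ be unimodal, $1\le p\le\infty$ and $1\le r\le n$. Let $T$ be a monic polynomial of degree $n$ that minimizes $\norm{TW}{L_p(\R)}$. Denote by $\ell_n$ the supremum of the lengths of the open intervals that contain no zeros of $T$ and on which $0<\sup W\le2\inf W$. Then
\[
c(r)\,\ell_n^r\le\eta_{n,r}\le48\,(94r)^r\ell_n^r,
\]
where $c(r)>0$ depends only on $r$.
\end{theorem}

We point out two limitations. The step is expressed through the zeros of $T$, which have to be estimated separately for a given weight. Also, Theorem~\ref{conv} is a converse about the step and not an inverse theorem of Bernstein--Stechkin type. No inverse theorem of that type holds for $\Omega_{r,n}$ and all weights (Remark~\ref{noinv}).

As in \cite{k1} and many earlier papers, the proof of Theorem~\ref{main} begins by writing a piecewise polynomial approximant as a sum of jumps. The usual next step is to approximate each jump by a rapidly decreasing polynomial and add the errors. This needs regularity of the weight, and we proceed differently. Helly's theorem reduces the problem to finitely many points. On these points, a rational partition of unity with poles at zeros of $T$ allows us to replace the sum of the errors by their maximum. The role of this partition was suggested by Jones's interpolation formula in $H^\infty$ \cite{j}.

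Section~\ref{saux} contains auxiliary results on polynomials with real zeros. The partition of unity is constructed in Section~\ref{spart}, and the error for a single jump is estimated in Section~\ref{sloc}. Theorems \ref{main}, \ref{conv} and \ref{uni} are proved in Sections \ref{sjack}, \ref{sconv} and \ref{suni}, respectively. Section~\ref{sint} deals with interpolation and quadrature.

\section{Extremal polynomials and auxiliary results}\label{saux}

Unless stated otherwise, $p$, $\kappa$, $s$, $n$, $r$ and $T$ are as in Definition~\ref{def}. The first lemma is classical.

\begin{lemma}\label{ext}
The zeros of $T$ are real and simple. If $s<\infty$, then
\begin{equation}\label{orth}
\int_\R Q\,|T|^{s-1}\operatorname{sgn}T\,d\mu=0,\qquad Q\in\Pi_n .
\end{equation}
If $s=\infty$, then there are points $y_0<x_1<y_1<\dots<x_n<y_n$ such that $|T(y_i)|W(y_i)=\norm{T}{\infty}$ for all $i$.
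\end{lemma}

\begin{proof}
For $s<\infty$, differentiate $\norm{T+\e Q}{s}^s$ at $\e=0$ to get \eqref{orth}. If $s=1$, this is legitimate because the zeros of $T$ have measure zero. If $T$ had fewer than $n$ sign changes, some nonzero $Q\in\Pi_n$ would satisfy $QT\ge0$, contrary to \eqref{orth}.

For $s=\infty$, the function $|T|W$ is upper semicontinuous and vanishes at infinity, so it attains its maximum on a compact set $A$. If $T$ had fewer than $n$ sign changes on $A$, some $Q\in\Pi_n$ would satisfy $QT>0$ on $A$. Then $\norm{T-\e Q}{\infty}<\norm{T}{\infty}$ for small $\e>0$, which is impossible.
\end{proof}

Let $s<\infty$ and let $z<z'$ be zeros of $T$. Taking $Q(x)=T(x)/((x-z)(x-z'))$ in \eqref{orth}, we get
\begin{equation}\label{dip}
\int_{\R\setminus[z,z']}\frac{|T(x)|^s}{|x-z|\,|x-z'|}\,d\mu(x)=\int_{(z,z')}\frac{|T(x)|^s}{|x-z|\,|x-z'|}\,d\mu(x).
\end{equation}
For $p<\infty$, this is all that the proof of Theorem~\ref{main} uses about $\mu$.

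The next lemma is a variant of the Markov--Stieltjes construction (see \cite[Chapter I]{f}).

\begin{lemma}\label{step}
Let $U$ be a polynomial with only real zeros, and let $\tau\in\R$ be such that $U(\tau)\ne0$. Then there is a polynomial $S$ with $\deg S\le\deg U$ such that
\[
|\chi_{(\tau,\infty)}(x)-S(x)|\le|U(x)/U(\tau)|,\qquad x\in\R .
\]
\end{lemma}

\begin{proof}
Write $\chi:=\chi_{(\tau,\infty)}$ and $d:=\deg U$. Suppose first that the zeros of $U$ are simple, and let $S\in\Pi_{d+1}$ interpolate $\chi$ at these zeros and at $\tau$. Fix a point $x$ that is not a node, and choose $\lambda$ so that $S^*:=S+\lambda U/U(\tau)$ satisfies $S^*(x)=\chi(x)$. It is enough to show that $0\le\lambda\le1$.

We have $S^*(\tau)=\lambda$, and $S^*=\chi$ at $d+1$ points different from $\tau$. If these points all lie on one side of $\tau$, then $S^*$ is identically $0$ or $1$. Otherwise, $S^*$ is not constant, and Rolle's theorem places all $d-1$ zeros of its derivative in the $d-1$ gaps between these points that do not contain $\tau$. So $S^*$ increases from $0$ to $1$ on the gap containing $\tau$. In both cases $0\le\lambda\le1$.

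If $U$ has multiple zeros, approximate it by polynomials of the same degree with simple real zeros. The corresponding polynomials $S$ are locally uniformly bounded, and we pass to a convergent subsequence.
\end{proof}

\begin{lemma}\label{move}
For every polynomial $q\not\equiv0$ and every interval $J=[a,b]$, there is a polynomial $\tilde q$ of the same degree, with all its zeros in $J$, such that $|\tilde q|\le|q|$ on $J$ and $|\tilde q|\ge|q|$ on $\R\setminus J$.
\end{lemma}

\begin{proof}
For a complex zero $\zeta\notin J$ of $q$, put $A:=(|\zeta-a|+|\zeta-b|)/(b-a)>1$ and $\xi:=a+|\zeta-a|/A\in J$. For real $x$,
\[
A^2(x-\xi)^2-|x-\zeta|^2=(A^2-1)(x-a)(x-b),
\]
since both sides vanish at $a$ and $b$ and have the same leading coefficient. Replace each such factor $x-\zeta$ of $q$ by $A(x-\xi)$.
\end{proof}

The disjoint intervals
\[
J_k:=I_{k-1}\cap I_k=\big[x_{32r(k-1)+1},\,x_{32rk}\big],\qquad1\le k\le m,
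\]
will be called \emph{blocks}. We divide the $32r$ zeros of $T$ in a block into $4r$ sets of eight consecutive zeros $z_1<\dots<z_8$. The interval $[z_1,z_8]$ is called a \emph{group}, and $[z_1,z_4]$ and $[z_5,z_8]$ are its \emph{halves}.

Let a finite list of points of a block $J$ be given, with repetitions allowed. We go through the list in order. Each point $\xi$ \emph{marks} the smallest zero of $T$ in $J$ that is $\ge\xi$ and the largest one that is $\le\xi$, among those not marked by earlier points, whenever such zeros exist. A group is \emph{free} if, at the end, it contains no marked zeros. Since a point marks at most two zeros, a list of fewer than $2r$ points leaves at least one group free.

\begin{lemma}\label{mark}
Let $\Gamma\subset J$ be a free group. Then no point of the list lies in $\Gamma$. Each point $\xi$ of the list has marked a zero $\xi'\notin\Gamma$, called its partner, that lies between $\xi$ and $\Gamma$ (possibly $\xi'=\xi$). Different members of the list have different partners, and
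\begin{equation}\label{mob}
\Big|\frac{x-\xi}{x-\xi'}\Big|\le\Big|\frac{y-\xi}{y-\xi'}\Big|,\qquad x\in\R\setminus J,\quad y\in\Gamma .
\end{equation}
\end{lemma}

\begin{proof}
A point of $\Gamma$ would have marked a zero in $\Gamma$. Suppose that $\xi$ lies to the left of $\Gamma$, the other case being symmetric. Since the zeros in $\Gamma$ stay unmarked, $\xi$ marks a zero $\xi'$ with $\xi\le\xi'<\min\Gamma$. No zero is marked by two members of the list. Finally, the function $(x-\xi)/(x-\xi')=1+(\xi'-\xi)/(x-\xi')$ takes values in $(0,1]$ to the left of $J$, and it is nonincreasing and at least $1$ on $(\xi',\infty)$. This gives \eqref{mob}.
\end{proof}

\section{Partition of unity}\label{spart}

The constants in the following lemma do not depend on the lengths or the relative positions of the intervals.

\begin{lemma}\label{part}
Let $[a_k,b_k]$, $1\le k\le l$, be disjoint intervals, and let $a_k<a_k'<b_k'<b_k$. Then there are rational functions
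\[
B_k(x)=\frac{V_k(x)}{\prod_{j=1}^l(x-a_j')(x-b_j')},\qquad1\le k\le l,
\]
where $V_k$ is a polynomial of degree $2l-2$ with only real zeros, such that
\begin{enumerate}
\item[\rm(i)] $B_k(x)>0$ for all $k$, and $\sum_kB_k(x)\le1$, whenever $x\notin\bigcup_j[a_j,b_j]$;
\item[\rm(ii)] for each $k$, we have $B_k\ge1$ on $(a_k,a_k')$ or $B_k\ge1$ on $(b_k',b_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As a parameter $\sigma_k$ runs over $[-1,1]$, let the point $(\alpha_k,\beta_k)$ traverse the broken line from $(a_k,b_k')$ through $(a_k,b_k)$ to $(a_k',b_k)$. Thus we always have $\alpha_k=a_k$ or $\beta_k=b_k$. Consider
\[
\Psi(x):=\prod_{j=1}^l\frac{(x-a_j')(x-b_j')}{(x-\alpha_j)(x-\beta_j)},
\]
and let $\Psi_k$ be the same product without the $k$th factor, so that $\Psi_k>0$ on $[a_k,b_k]$. The residues of $\Psi$ at $\beta_k$ and at $\alpha_k$ are
\[
\frac{(\beta_k-a_k')(\beta_k-b_k')}{\beta_k-\alpha_k}\,\Psi_k(\beta_k)
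\quad\text{and}\quad
-\frac{(a_k'-\alpha_k)(b_k'-\alpha_k)}{\beta_k-\alpha_k}\,\Psi_k(\alpha_k).
\]
Their sum $\Delta_k$ is a continuous function on the cube $[-1,1]^l$ that is negative on the face $\sigma_k=-1$ and positive on the face $\sigma_k=1$. By the Poincar\'e--Miranda theorem (see \cite{ku}), continuous functions $\Delta_1,\dots,\Delta_l$ with this property have a common zero. We fix the corresponding $\alpha_k$, $\beta_k$. This zero is not on a face of the cube, so $\alpha_k<a_k'$ and $\beta_k>b_k'$.

Since $\Psi(\infty)=1$ and the residues cancel in pairs,
\[
\Psi=1+\sum_{k=1}^l\psi_k,\qquad\psi_k(x):=\frac{A_k}{(x-\alpha_k)(x-\beta_k)},\quad A_k>0 .
\]
Put $B_k:=\psi_k/\Psi$. Then $V_k(x)=A_k\prod_{j\ne k}(x-\alpha_j)(x-\beta_j)$. Outside the intervals $[a_j,b_j]$, all $\psi_j$ are positive, and (i) follows. On $(\alpha_k,a_k')\cup(b_k',\beta_k)$, we have $\Psi<0$ and $\psi_j>0$ for $j\ne k$. Hence $\psi_k<\Psi<0$ and $B_k>1$ there. As $\alpha_k=a_k$ or $\beta_k=b_k$, this proves (ii).
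\end{proof}

\section{Polynomials concentrated on a block}\label{sloc}

Let $J$ be a block and $q\in\Pi_r$, $q\not\equiv0$. Take $\tilde q$ from Lemma~\ref{move}, and carry out the marking with the list $\xi_1,\dots,\xi_{\deg q}$ of its zeros. Let $K$ be a half of a free group, and let $a<a'<b'<b$ be the zeros of $T$ in $K$, so that $K=[a,b]$. With the partners taken with respect to this group, define $D(x):=\prod_j(x-\xi_j')$ and
\[
u_K(x):=\frac1{D(x)}\Big(\frac{T(x)}{(x-a')(x-b')}\Big)^\kappa\quad\text{if }p<\infty,
\qquad
u_K:=\frac TD\quad\text{if }p=\infty .
\]
Then $u_K$ is a polynomial with only real zeros, and $\deg(qu_K)\le\kappa n$. It vanishes at all zeros of $T$, except possibly at $a'$, $b'$ and the points $\xi_j'$.

\begin{lemma}\label{loc}
There is a point $\tau_K\in(a,b)$ such that $u_K(\tau_K)\ne0$ and
\[
\norm{qu_K}{p,\R\setminus J}\le C_0\,|u_K(\tau_K)|\,\norm{q}{p,K},
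\]
where $C_0=2^{1/p}(2e)^\kappa$ if $p<\infty$, and $C_0=1$ if $p=\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{move} and \eqref{mob},
\begin{equation}\label{qd}
\Big|\frac{q(x)}{D(x)}\Big|\le\Big|\frac{\tilde q(x)}{D(x)}\Big|\le\Big|\frac{\tilde q(y)}{D(y)}\Big|\le\Big|\frac{q(y)}{D(y)}\Big|,\qquad x\notin J,\quad y\in K.
\end{equation}
If $p=\infty$, let $\tau_K$ be the point $y_i$ from Lemma~\ref{ext} that lies in $(a',b')$. Then, for $x\notin J$,
\[
|q(x)u_K(x)|W(x)\le\Big|\frac{q(\tau_K)}{D(\tau_K)}\Big|\,\norm{T}{\infty}=|u_K(\tau_K)|\,|q(\tau_K)|\,W(\tau_K),
\]
as required.

Now let $p<\infty$, and denote
\[
h(x):=|x-a'|\,|x-b'|,\qquad\phi:=|T|/h,\qquad v:=|u_K|^{1/\kappa},\qquad d\nu:=|D|^p\,d\mu .
\]
Then $\phi^s\,d\mu=v^s\,d\nu$. Let $\tau=\tau_K\in(a,b)$ be a point at which $v$ attains its maximum $M>0$ on $K$. We claim that
\begin{equation}\label{right}
\int_{(b,\infty)}\phi^s\,d\mu\le(2eM)^s\,\nu(K).
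\end{equation}
By symmetry, the same bound then holds for the integral over $(-\infty,a)$. With $\gamma:=\min_K|q/D|$, inequality \eqref{qd} gives
\[
\int_{\R\setminus J}|qu_K|^p\,d\mu\le\gamma^p\int_{\R\setminus K}\phi^s\,d\mu\le2(2e)^sM^s\gamma^p\nu(K)\le2(2e)^s|u_K(\tau)|^p\int_K|q|^p\,d\mu,
\]
which is the statement of the lemma.

It remains to prove \eqref{right}. Put $\e:=b-\tau$. The function $v(y)/(b-y)$ is a product of nonnegative powers of distances from $y$ to points outside $(a,b)$. So its logarithm is concave on $(a,b)$, and it has derivative $1/\e$ at $\tau$. Comparing with the tangent line at $\tau$, we get
\begin{equation}\label{lc}
v(y)\le eM\lambda e^{-\lambda},\qquad\lambda:=(b-y)/\e,\quad y\in(a,b).
\end{equation}
Let $d:=b'-a'$, $d_1:=b-b'$ and $\delta:=\min\{\e,d\}$. We split $(b,\infty)$ into
\[
Z_1:=\{x>b:\ x-b'\ge\delta\}\quad\text{and}\quad Z_2:=\{x>b:\ x-b'<\delta\}.
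\]

For $y\in(a',b')$, we have $h(y)\le d\min\{d,b-y\}\le d\delta\max\{1,\lambda\}$. Also, $v\le M$, and $v\lambda\le4M/e$ by \eqref{lc}. Hence $v^sh^{s-1}\le(d\delta)^{s-1}(2M)^s$ on $(a',b')$. On $Z_1$, we have $h\ge d\delta$. Therefore, \eqref{dip} for the zeros $a'$, $b'$ yields
\[
(d\delta)^{s-1}\int_{Z_1}\phi^s\,d\mu\le\int_{(a',b')}v^sh^{s-1}\,d\nu\le(d\delta)^{s-1}(2M)^s\,\nu\big((a',b')\big).
\]

Suppose that $Z_2\ne\emptyset$, so that $d_1<\delta\le d$. For $y\in(b',b)$, we have $y-a'\le2d$, and \eqref{lc} gives
\[
\frac{v(y)^sh(y)^s}{(y-b')(b-y)}\le\Big(\frac{eM}\e\Big)^s(b-y)^{s-1}(y-b')^{s-1}(2d)^s\le(2eM)^s\Big(\frac d\e\Big)^sd_1^{2s-2}.
\]
For $x\in Z_2$, we have $d_1<x-b'<\e$, and so
\[
\frac{h(x)^s}{(x-b')(x-b)}\ge d^s(x-b')^{s-2}\ge\Big(\frac d\e\Big)^sd_1^{2s-2}.
\]
Now \eqref{dip} for the zeros $b'$, $b$ yields $\int_{Z_2}\phi^s\,d\mu\le(2eM)^s\nu\big((b',b)\big)$. Adding the estimates for $Z_1$ and $Z_2$, we obtain \eqref{right}.
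\end{proof}

\section{Weighted polynomial approximation: the Jackson type theorem}\label{sjack}

\subsection{Auxiliary results}

For points $t_0<\dots<t_N$, write the divided difference and its absolute value as
\[
\Lambda g:=\sum_{i=0}^N\gamma_ig(t_i),\qquad|\Lambda|g:=\sum_{i=0}^N|\gamma_i|g(t_i),\qquad\gamma_i:=\prod_{j\ne i}(t_i-t_j)^{-1}.
\]
Recall that $\Lambda g=0$ if and only if $g$ agrees at these points with a polynomial from $\Pi_N$. The following reduction is standard.

\begin{lemma}\label{helly}
Let $f:\R\to\R$ and $\Phi:\R\to[0,\infty)$. If $|\Lambda f|\le|\Lambda|\Phi$ for all $t_0<\dots<t_N$, then there is $P\in\Pi_N$ such that $|f-P|\le\Phi$ everywhere on $\R$.
\end{lemma}

\begin{proof}
The sets $A_x:=\{P\in\Pi_N:|f(x)-P(x)|\le\Phi(x)\}$, $x\in\R$, are closed and convex in an $N$-dimensional space, and any $N$ of them with distinct $x$ have a compact intersection. Given $t_0,\dots,t_N$, the assumption provides $\e\in[-1,1]$ such that $f(t_i)-\e\Phi(t_i)\operatorname{sgn}\gamma_i$ has zero divided difference. So any $N+1$ of the sets have a common point. By Helly's theorem, all of them do.
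\end{proof}

A \emph{cutoff} for an interval $J$ is a function $\theta:\R\to[0,1]$ that equals $0$ to the left of $J$ and $1$ to the right of $J$.

\begin{lemma}\label{many}
Let $q\in\Pi_r$, $r\le N$, and suppose that an interval $J$ contains at least $r$ of the points $t_i$. Then $\Lambda(\theta q)=0$ for some cutoff $\theta$ for $J$.
\end{lemma}

\begin{proof}
The function $H(y):=\Lambda(q\chi_{(y,\infty)})$ is constant on each $[t_i,t_{i+1})$ and vanishes outside $[t_0,t_N)$. For any polynomial $V$ of degree $\le N-r$,
\[
\int_\R H(y)V'(y)\,dy=\Lambda\big(q\,(V-V(t_0))\big)=0 .
\]
Hence either $H\equiv0$ or $H$ has at least $N-r$ sign changes.

Let $t_j,\dots,t_{j+r-1}\in J$. Each of the numbers $H(t_j-0),H(t_j),\dots,H(t_{j+r-1})$ has the form $\Lambda(\theta q)$ with a cutoff $\theta$. If they were all positive or all negative, then $t_j,\dots,t_{j+r-1}$ would be among $t_1,\dots,t_{N-1}$, and $H$ would have at most $N-1-r$ sign changes. This is impossible, so $0$ is a convex combination of these numbers. The same combination of the cutoffs is the required $\theta$.
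\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $N:=\kappa n$, take any $P_0,\dots,P_m\in\Pi_r$, and put $q_k:=P_k-P_{k-1}$, $1\le k\le m$. Denote by $\Omega$ the $\ell_p$ (quasi)norm of the sequence $(\norm{f-P_k}{p,I_k})_{k=0}^m$. It suffices to find $P\in\Pi_N$ with $\norm{f-P}{p}\le C\Omega$.

\medskip\noindent\emph{The majorant.}
For each $k$ with $q_k\not\equiv0$, apply the construction of Section~\ref{sloc} to $J_k$ and $q_k$. For each half $K$ of each free group in $J_k$, put
\[
g_K:=\frac{|q_ku_K|}{|u_K(\tau_K)|}\,\chi_{\R\setminus J_k}.
\]
Define
\[
\Phi_0:=\max_{0\le k\le m}|f-P_k|\,\chi_{I_k}\quad\text{and}\quad\Phi_1:=\max_Kg_K,
\]
where $K$ runs over all these halves in all blocks ($\Phi_1:=0$ if there are none). We will show that
\begin{equation}\label{key}
|\Lambda f|\le|\Lambda|(\Phi_0+\Phi_1)\qquad\text{for all }t_0<\dots<t_N .
\end{equation}
The functions $\Phi_0$ and $\Phi_1$ are now fixed. The objects chosen in the proof of \eqref{key} depend on the points $t_i$.

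Let $\theta_k$ be any cutoff for $J_k$, $1\le k\le m$, and let $g:=P_0+\sum_k\theta_kq_k$. On $J_k$, the function $g$ is a convex combination of $P_{k-1}$ and $P_k$, and it equals $P_k$ on $I_k$ outside the blocks. Thus $|f-g|\le\Phi_0$. Since $\Lambda P_0=0$,
\begin{equation}\label{split}
|\Lambda f|\le|\Lambda|\Phi_0+\sum_{k=1}^m|\Lambda(\theta_kq_k)| .
\end{equation}
If $q_k\equiv0$, or if $J_k$ contains at least $r$ of the points $t_i$, we use Lemma~\ref{many} to make the $k$th term of the sum vanish. Let $\mathcal S$ be the set of the remaining indices.

\medskip\noindent\emph{The cutoffs for $k\in\mathcal S$.}
For $k\in\mathcal S$, continue the marking in $J_k$ by appending the points $t_i\in J_k$ to the list of zeros of $\tilde q_k$. The extended list has at most $2r-2$ members, so some group $\Gamma_k=[z_1,z_8]\subset J_k$ is still free. By Lemma~\ref{mark}, it contains none of the points $t_i$.

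Apply Lemma~\ref{part} to the intervals $\Gamma_k$, $k\in\mathcal S$, with $(a_k,a_k',b_k',b_k)=(z_1,z_4,z_5,z_8)$. We obtain functions $B_k$ such that
\begin{equation}\label{sumB}
B_k(t_i)>0\quad\text{and}\quad\sum_{k\in\mathcal S}B_k(t_i)\le1,\qquad0\le i\le N .
\end{equation}
Moreover, $B_k\ge1$ in the interior of one of the halves of $\Gamma_k$.

Fix $k\in\mathcal S$, and call this half $K$. The group $\Gamma_k$ was also free before the list was extended, so $u_K$, $\tau:=\tau_K$ and $g_K$ are defined. Let $\theta_k:=\chi_{(\tau,\infty)}$ and
\[
U(x):=u_K(x)\,B_k(x)\prod_{t_i\in J_k}\frac{x-t_i}{x-t_i'},
\]
where $t_i'$ is the partner of $t_i$ with respect to $\Gamma_k$. The poles of $B_k$ and the points $t_i'$ are distinct zeros of $T$. None of them is an interior zero of $K$ or the partner of a zero of $\tilde q_k$, so $u_K$ vanishes at all of them. Hence $U$ is a polynomial with only real zeros, it vanishes at every $t_i\in J_k$, and $\deg(q_kU)\le N-2$. Also, $U(\tau)\ne0$.

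If $t_i\notin J_k$, then \eqref{mob} with $x=t_i$, $y=\tau$, together with $B_k(\tau)\ge1$, gives
\[
\frac{|U(t_i)|}{|U(\tau)|}\le B_k(t_i)\,\frac{|u_K(t_i)|}{|u_K(\tau)|}.
\]
Consequently, $|q_kU|/|U(\tau)|\le B_k\,g_K\le B_k\Phi_1$ at all the points $t_0,\dots,t_N$. Take $S$ from Lemma~\ref{step}. Since $q_kS\in\Pi_N$,
\[
|\Lambda(\theta_kq_k)|=\big|\Lambda\big((\theta_k-S)q_k\big)\big|\le\frac{|\Lambda|(|q_kU|)}{|U(\tau)|}\le|\Lambda|(B_k\Phi_1).
\]
Summing over $k\in\mathcal S$ and using \eqref{sumB} and \eqref{split}, we obtain \eqref{key}.

\medskip\noindent\emph{The norm of the majorant.}
By Lemma~\ref{helly}, some $P\in\Pi_N$ satisfies $|f-P|\le\Phi_0+\Phi_1$ on $\R$. Clearly, $\norm{\Phi_0}{p}\le\Omega$. If $p=\infty$, Lemma~\ref{loc} gives $\norm{\Phi_1}{\infty}\le\max_k\norm{q_k}{\infty,J_k}\le2\Omega$, and so $C=3$.

Let $p<\infty$. The halves $K$ are disjoint, and $J_k$, $J_{k+1}$ are disjoint subsets of $I_k$. Hence, by Lemma~\ref{loc},
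\[
\norm{\Phi_1}{p}^p\le\sum_K\norm{g_K}{p}^p\le2(2e)^s\sum_{k=1}^m\norm{q_k}{p,J_k}^p\le2(2e)^s\max\{1,2^{p-1}\}\,\Omega^p .
\]
For $p\ge1$, this gives $\norm{f-P}{p}\le(1+2(2e)^\kappa)\Omega\le17^\kappa\Omega$. For $p<1$, it gives $\norm{f-P}{p}^p\le3(2e)^s\Omega^p$. Since $1/p\le\kappa$, we have $\norm{f-P}{p}\le(6e)^\kappa\Omega\le17^\kappa\Omega$ in this case as well. \qed

\section{A Bernstein type estimate and the converse theorem}\label{sconv}

In this section, $1\le p\le\infty$ and $\kappa=1$ is admissible. We write $\mathrm i$ for the imaginary unit.

\begin{lemma}\label{bern}
Suppose that $T$ has no zeros in $(-1,1)$. If $Q\in\Pi_n$ is divisible by $x^8(x^2+1)$, then
\[
\norm{Q}{p,[-1/2,1/2]}\le\tfrac12\norm{Q}{p}.
\]
\end{lemma}

\begin{proof}
If $p<\infty$, let $d\sigma:=|T|^p\,d\mu$. If $p=\infty$, let $\sigma$ consist of the masses $T(y_i)\prod_{j\ne i}(y_i-y_j)^{-1}>0$ at the points $y_i$ from Lemma~\ref{ext}. In both cases, $\int(V/T)\,d\sigma=0$ for every complex polynomial $V$ of degree $<n$.

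Let $R:=Q/T$, $R_1(x):=R(x)/(x-\mathrm i)$, and let $z$ be nonreal. The function $(R_1(x)-R_1(z))/(x-z)$ has the form $V(x)/T(x)$ with $\deg V<n$. Therefore,
\begin{equation}\label{rep}
R_1(z)F(z)=\int\frac{R_1(x)}{x-z}\,d\sigma(x),\qquad F(z):=\int\frac{d\sigma(x)}{x-z}.
\end{equation}
Put $d\tilde\sigma:=d\sigma/(1+x^2)$ and $A:=\tilde\sigma(\R)^{-1}\int|R|\,d\tilde\sigma$. Suppose that $|z|=1$ and $y:=|\operatorname{Im}z|>0$. For real $x$, we have $|x-z|^2\le2(1+x^2)$ and $|x-\mathrm i|\le|x-z|+2\le3|x-z|/y$. The first inequality shows that $|F(z)|\ge|\operatorname{Im}F(z)|\ge y\,\tilde\sigma(\R)/2$. The second one and \eqref{rep} then give $|R(z)|\le12A/y^2$.

The function $R(z)(1-z^2)^2z^{-8}$ is analytic in the closed unit disk, and $|1-z^2|=2y$ on the unit circle. By the maximum principle, this function is bounded by $48A$. Hence
\[
|R(x)|\le48A\cdot2^{-8}\cdot\tfrac{16}9=\tfrac13A,\qquad-\tfrac12\le x\le\tfrac12 .
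\]
If $p=\infty$, then $A\le\max_i|R(y_i)|\le\norm{Q}{\infty}/\norm{T}{\infty}$, and the result follows. If $p<\infty$, we use $\sigma([-1/2,1/2])\le\frac54\tilde\sigma(\R)$ and Jensen's inequality to get
\[
\norm{Q}{p,[-1/2,1/2]}^p\le\tfrac54\,3^{-p}A^p\,\tilde\sigma(\R)\le\tfrac54\,3^{-p}\int|R|^p\,d\sigma\le2^{-p}\norm{Q}{p}^p .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv}]
After an affine change of variable, $G=(-1,1)$. Let $f_1,\dots,f_{11}$ be an Auerbach basis of $X$, that is, $\norm{f_j}{p}=1$ and $\max_j|c_j|\le\norm{\sum_jc_jf_j}{p}$ for all scalars $c_j$. Put $\e:=\max_jE_n(f_j)_p$, and choose $Q_j\in\Pi_n$ with $\norm{f_j-Q_j}{p}\le\e$.

Divisibility by $x^8(x^2+1)$ amounts to ten real linear conditions. So there are $c_j$ such that $Q:=\sum c_jQ_j$ satisfies them and $f:=\sum c_jf_j$ has norm $1$. Then $\norm{f-Q}{p}\le11\e$, and Lemma~\ref{bern} gives
\[
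1-11\e\le\norm{Q}{p,[-1/2,1/2]}\le\tfrac12(1+11\e).
\]
Thus $\e\ge1/33$, and one of the functions $f_j$ has the required property.
\end{proof}

The next corollary shows that, for measures without atoms, \eqref{jack} yields convergence whenever polynomials are dense. For $p=2$, the equivalence of (i) and (ii) is close to classical results on the moment problem (see \cite[Chapter II]{f}).

\begin{corollary}\label{dens}
Let $\mu$ have no atoms, $1\le p<\infty$ and $r\in\N$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] polynomials are dense in $L_p(\mu)$;
\item[\rm(ii)] $\max_k\mu(I_k)\to0$ as $n\to\infty$;
\item[\rm(iii)] $\Omega_{r,n}(f)_p\to0$ as $n\to\infty$, for every $f\in L_p(\mu)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (i). Let $G$ be a bounded open interval centered at a point of the support, and fix a space $X$ as in Theorem~\ref{conv}. Since $E_n(f)_p\to0$ uniformly on the unit ball of $X$, the interval $G$ contains a zero of $T$ for all large $n$. As $\mu$ has no atoms, it follows that every interval of positive measure contains more than $64r$ zeros for large $n$. Divide $\R$ into finitely many intervals of positive measure less than $\e$. For large $n$, each $I_k$ lies in the union of two adjacent ones, and (ii) follows.

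Assume (ii). Since $\Omega_{r,n}$ is a seminorm and $\Omega_{r,n}(f)_p\le2\norm{f}{p}$, it is enough to consider continuous $f$ with compact support. For such $f$, we have $E_r(f,I_k)_p^p\le\mu(I_k)(\operatorname{osc}_{I_k}f)^p$. The intervals of length at most $\delta$ contribute at most $2\mu(\R)\omega(f,\delta)^p$ to the sum, where $\omega$ is the modulus of continuity. The number of longer intervals that meet the support of $f$ is bounded independently of $n$, so their contribution tends to $0$. This proves (iii).

Finally, (iii) implies (i) by Theorem~\ref{main}.
\end{proof}

\begin{remark}\label{noinv}
An inequality $\Omega_{r,n}(f)_p\le c\,n^{-\beta}\sum_{k=1}^nk^{\beta-1}E_k(f)_p$ with $\beta>0$ cannot hold for all weights. Indeed, let $p<\infty$ and $d\mu=\exp(-\sqrt{|x|})\,dx$. Polynomials are not dense in $L_p(\mu)$ (see \cite[Section 1]{l2}), so condition (ii) fails. Hence, for infinitely many $n$, some $I_k$ contains an interval of fixed length lying in a fixed compact set. For $f(x)=x^r$, the left-hand side therefore does not tend to $0$, while the right-hand side does.
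\end{remark}

\section{The Jackson--Favard inequality and $K$-functionals}\label{suni}

\begin{proof}[Proof of Theorem~\ref{uni}]
For $p<\infty$, we take $d\mu=W^p\,dx$. Then $\kappa=1$ is admissible for all $1\le p\le\infty$.

For the upper estimate, we may assume that $\ell_n<\infty$. Put $L:=(64r+1)\ell_n$, fix $I=I_k$, and let $x^*$ be the point of $I$ nearest to $x_*$. On $I$, the weight does not increase as we move away from $x^*$. Let $x,y\in I$ and $x^*\le y<x$. If $x-y>L$, then $W(x)\le W(y)/2$. Indeed, otherwise $0<\sup W\le2\inf W$ on $(y,x)$, and the zeros of $T$ divide $(y,x)$ into at most $64r+1$ intervals, one of which is longer than $\ell_n$. Iterating, we get
\[
W(x)\le2\cdot2^{-(x-y)/L}\,W(y),\qquad x,y\in I,\quad x^*\le y\le x .
\]
Let $P\in\Pi_r$ be the Taylor polynomial of $f$ at $x^*$. Then, for $x\in I$ with $x\ge x^*$,
\[
|f(x)-P(x)|\,W(x)\le2\int_{x^*}^x\frac{(x-y)^{r-1}}{(r-1)!}\,2^{-(x-y)/L}\,|f^{(r)}(y)|\,W(y)\,dy,
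\]
and a similar estimate holds to the left of $x^*$. By Young's inequality,
\[
E_r(f,I)_p\le2(L/\ln2)^r\,\norm{f^{(r)}W}{L_p(I)}.
\]
Each point belongs to at most two intervals $I_k$, and $L/\ln2\le94r\ell_n$. So Theorem~\ref{main} gives $\eta_{n,r}\le48(94r\ell_n)^r$.

For the lower estimate, let $G$ be an interval from the definition of $\ell_n$. It is bounded, since $W$ vanishes at infinity. Fix a nonzero $C^\infty$ function supported in $(0,1)$. Divide the middle half of $G$ into $11$ equal intervals, and let $X$ be spanned by the affine copies of this function on them. Since $\sup_GW\le2\inf_GW$, every $f\in X$ satisfies
\[
\norm{f^{(r)}W}{L_p(\R)}\le C(r)\,|G|^{-r}\norm{fW}{L_p(\R)},
\]
where $C(r)$ depends only on $r$. Theorem~\ref{conv} now shows that $\eta_{n,r}\ge|G|^r/(33C(r))$. It remains to take the supremum over $G$.
\end{proof}

For a unimodal weight $W$, let
\[
\mathcal K_r(f,t)_p:=\inf_g\big(\norm{f-g}{p}+t^r\norm{g^{(r)}W}{L_p(\R)}\big),
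\]
where $g^{(r-1)}$ is locally absolutely continuous.

\begin{corollary}
Under the assumptions of Theorem~\ref{uni}, if $\ell_n<\infty$, then
\[
E_n(f)_p\le48(94r)^r\,\mathcal K_r(f,\ell_n)_p
\]
for all $f$. Conversely, if $E_n(f)_p\le A\,\mathcal K_r(f,t)_p$ for all $f$, then $At^r\ge c(r)\ell_n^r$.
\end{corollary}

\begin{proof}
The first statement follows from $E_n(f)_p\le\norm{f-g}{p}+E_n(g)_p$ and \eqref{jf}. For the second, take $g=f$ to see that $\eta_{n,r}\le At^r$.
\end{proof}

\section{Interpolation and quadrature}\label{sint}

Let $T$ be the monic orthogonal polynomial of degree $n$ for $\mu$, and let $\mathcal L_nf\in\Pi_n$ interpolate $f$ at its zeros. Let $\mu_n$ be the measure of the $n$-point Gauss rule. It is supported on the zeros of $T$, and $\int P\,d\mu_n=\int P\,d\mu$ for $P\in\Pi_{2n}$. Erd\H{o}s and Tur\'an \cite{et} proved that $\mathcal L_nf\to f$ in $L_2(\mu)$ for continuous $f$ and weights on a compact interval. Theorem~\ref{main} applies to measures with atoms, and so it gives a local estimate of the rate for every $\mu$.

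\begin{corollary}\label{lag}
Let $1\le r\le n$, and let $\tilde E_r(f,I)_p$ denote the error of best approximation from $\Pi_r$ in $L_p(I,\mu+\mu_n)$. Then
\[
\norm{f-\mathcal L_nf}{2}\le17\Big(\sum_k\tilde E_r(f,I_k)_2^2\Big)^{1/2}
\]
and, for $f\in L_1(\mu)$,
\[
\Big|\int f\,d\mu-\int f\,d\mu_n\Big|\le61\sum_k\tilde E_r(f,I_k)_1 .
\]
\end{corollary}

\begin{proof}
Since $T$ vanishes on the support of $\mu_n$, it is also the $n$th orthogonal polynomial for $\mu+\mu_n$. For $P\in\Pi_n$, we have $\norm{\mathcal L_nf-P}{2}=\norm{f-P}{L_2(\mu_n)}$, and hence
\[
\norm{f-\mathcal L_nf}{2}\le\sqrt2\,\norm{f-P}{L_2(\mu+\mu_n)}.
\]
For $P\in\Pi_{2n}$, the error of the quadrature is at most $\norm{f-P}{L_1(\mu+\mu_n)}$. Now apply Theorem~\ref{main} to $\mu+\mu_n$, first with $(p,\kappa)=(2,1)$ and then with $(p,\kappa)=(1,2)$.
\end{proof}

These bounds can be expressed through ordinary finite differences. Suppose that the support of $\mu$ has a compact convex hull $\Delta$, and let $f\in C(\Delta)$. For an interval $I$, put
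\[
\omega_r(f,I):=\sup\big\{|\Delta_h^rf(x)|:[x,x+rh]\subset I\cap\Delta\big\},
\]
where $\Delta_h^r$ is the $r$th forward difference. By Whitney's inequality in the form proved in \cite{gks}, some $P\in\Pi_r$ satisfies $|f-P|\le3\,\omega_r(f,I)$ on $I\cap\Delta$. Let $I_k^*$ be the interval $I_k$ extended to the next point $x_j$ (possibly infinite) on each side. The Chebyshev--Markov--Stieltjes inequalities \cite[Chapter I]{f} give $\mu_n(I_k)\le\mu(I_k^*)$. Therefore, with an absolute constant $c$,
\[
\norm{f-\mathcal L_nf}{2}\le c\Big(\sum_k\mu(I_k^*)\,\omega_r(f,I_k)^2\Big)^{1/2}
\]
and
\[
\Big|\int f\,d\mu-\int f\,d\mu_n\Big|\le c\sum_k\mu(I_k^*)\,\omega_r(f,I_k).
\]

\end{document}
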